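# A short proof of the Kopparty–Rossman formula for the homomorphism domination exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopparty and Rossman proved that the homomorphism domination exponent of a chordal graph and a series-parallel graph is the value of an explicit linear program. We give a short, self-contained proof. We represent an optimal solution by rational subspaces, and obtain the extremal graphs by restricting to these subspaces a family of integer matrices with a common Gram matrix. The construction is deterministic, involves no gluing of graphs, and does not quote the Ruzsa–Szemerédi theorem.

## 1. Introduction

### The theorem

As in [KR], graphs are finite, nonempty and directed, and loops are allowed. The words *adjacent*, *path*, *clique* and *chordal* refer to the underlying simple graph. A graph is chordal if and only if it has an *elimination ordering*: a vertex ordering in which the set $N_x$ of earlier neighbours of each vertex $x$ is a clique [FG]. A graph is *series-parallel* if it is a subgraph of a $K_4$-free chordal graph, which we may take to have the same vertex set.

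Let $\operatorname{Hom}(F,T)$ be the set of homomorphisms $F\to T$, and let $\hom(F,T)$ be its size. When $\hom(F,G)\ge1$, the *homomorphism domination exponent* is the best exponent $c$ in the inequality $\hom(F,T)\ge\hom(G,T)^c$ over all graphs $T$. That is,
$$
\operatorname{HDE}(F,G)=\inf_{T:\ \hom(G,T)\ge2}\ \frac{\log\hom(F,T)}{\log\hom(G,T)} .
$$

Write $V=V_G$. A *polymatroid* on $V$ is a monotone function $p:2^V\to\mathbb R$ with $p(\emptyset)=0$ that is submodular:
$$
p(A\cup B)+p(A\cap B)\le p(A)+p(B).
$$
Put $p(v\mid A)=p(A\cup\{v\})-p(A)$. This quantity is nonnegative and does not increase when $A$ grows.

Let $\Gamma$ be the polytope of polymatroids with $p(V)=1$. Let $\mathcal P(G)\subseteq\Gamma$ consist of those for which the submodular inequality is an equality whenever $A\cap B$ *separates* $A\setminus B$ from $B\setminus A$, that is, meets every path between them in $G$. (Remark 2 discusses this convention.)

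For $\varphi\in\operatorname{Hom}(F,G)$ define
$$
w_\varphi(p)=\sum_{\emptyset\ne S\subseteq\operatorname{MaxCliques}(F)}(-1)^{|S|+1}\,p\Big(\varphi\big(\textstyle\bigcap S\big)\Big),
\qquad
w(p)=\max_{\varphi}w_\varphi(p).
$$

**Theorem.** *Let $F$ be chordal and $\hom(F,G)\ge1$.*

*(a) $\operatorname{HDE}(F,G)\ge\min_{p\in\mathcal P(G)}w(p)$.*

*(b) If $G$ is series-parallel, then*
$$
\operatorname{HDE}(F,G)=\min_{p\in\mathcal P(G)}w(p)=\min_{p\in\Gamma}w(p).
$$

Part (a) is Theorem 3.1 of Kopparty and Rossman [KR]. The first equality in (b) is their main result, Theorem 3.3. The second equality is a by-product of our proof.

### Previous work

The difficult half of the theorem is the upper bound. The proof in [KR, §7] has five steps.

1. Decompose $p$ on each triangle using the eight extreme points of $\mathcal P(K_3)$.
2. Build a graph for each extreme point, in one case by quoting the Ruzsa–Szemerédi construction [RS], and take fibre products.
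3. Glue these products at random along vertices and edges, deleting the edges on which they disagree.
4. Count homomorphisms probabilistically, by comparison with an auxiliary supergraph.
5. Pass from chordal series-parallel $G$ to all series-parallel $G$.

I know of no other proof. Later applications such as [BR1, BR2] quote the theorem. Abo Khamis, Kolaitis, Ngo and Suciu [AKNS] characterize domination by information inequalities for arbitrary $G$, when $F$ is acyclic or has a junction tree whose adjacent cliques share at most one vertex. Their results are incomparable with the theorem. For example, they exclude the graph $F$ formed by two triangles sharing an edge.

### What is new

We replace all five steps by two lemmas of linear algebra. Lemma 1 turns a polymatroid into subspaces. Lemma 2 turns subspaces into target graphs by one use of the pigeonhole principle, and it holds for every graph $G$. Apart from elimination orderings, we use only basic facts about dimension and entropy, and the fact that a rational linear program with an optimum has a rational one.

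Several ideas are borrowed. The entropy proof of (a) is that of [KR], written out in full. Polymatroids on three elements are known to be linear, by a listing of extreme rays ([HRSV]; see [C, §V]). Lemma 1 instead uses a direct extension argument. Pigeonholing on a quadratic form is Behrend's idea [B]. Gowers and Janzer [GJ] used prescribed inner products to force linear relations within cliques, working approximately with random points on a sphere. Lemma 2 is an exact version of that idea for arbitrary rational subspaces.

## 2. The objective function and the lower bound

Fix an elimination ordering of $F$. Then
$$
w_\varphi(p)=\sum_{x\in V_F}p\big(\varphi(x)\mid\varphi(N_x)\big). \tag{1}
$$
This is the case $g(A)=p(\varphi(A))$ of the following identity for set functions with $g(\emptyset)=0$:
$$
\sum_{\emptyset\ne S\subseteq\operatorname{MaxCliques}(F)}(-1)^{|S|+1}g\big(\textstyle\bigcap S\big)
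=\displaystyle\sum_{x\in V_F}\big(g(N_x\cup\{x\})-g(N_x)\big).
$$
By linearity, it suffices to check the basis functions $g(A)=\mathbf 1[K\subseteq A]$ with $K\neq\emptyset$. By inclusion–exclusion, the left side is $1$ if $K$ is a clique and $0$ otherwise. On the right, the term for $x$ is $1$ if $K$ is a clique with last vertex $x$, and $0$ otherwise. This proves (1).

**Proof of (a).** Suppose $\hom(G,T)\ge2$, and let $X=(X_v)_{v\in V}$ be uniform on $\operatorname{Hom}(G,T)$. Put $p(A)=H(X_A)/H(X)$, where $H$ is Shannon entropy. Entropy is monotone and submodular. For any $S\subseteq V$, the restrictions of $X$ to the components of $G-S$ are independent given $X_S$. Hence $p\in\mathcal P(G)$.

Fix $\varphi\in\operatorname{Hom}(F,G)$. We sample vertices $(Y_x)_{x\in V_F}$ of $T$ in elimination order, maintaining the following property:

> For each clique $K$ of vertices already treated, $(Y_y)_{y\in K}$ has the same law as $(X_{\varphi(y)})_{y\in K}$.

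Given the earlier values, draw $Y_x$ from the law of $X_{\varphi(x)}$ conditioned on $(X_{\varphi(y)})_{y\in N_x}$ taking the value $(Y_y)_{y\in N_x}$. The property for the clique $N_x$ shows that this is well defined. It also gives the property for $N_x\cup\{x\}$, which contains every new clique.

Applied to edges and loops, the property shows that $Y$ is a homomorphism $F\to T$ with probability one. By the chain rule and (1),
$$
\log\hom(F,T)\ge H(Y)=\sum_{x}H\big(X_{\varphi(x)}\mid X_{\varphi(N_x)}\big)=w_\varphi(p)\log\hom(G,T).
$$
Maximizing over $\varphi$ proves (a). ∎

## 3. From polymatroids to subspaces

For a family of subspaces $(U_v)_{v\in V}$, write $U_A=\sum_{v\in A}U_v$, with $U_\emptyset=0$.

**Lemma 1.** *Let $G'$ be a $K_4$-free chordal graph on $V$, and let $p$ be an integer-valued polymatroid on $V$. There are an integer $r\ge p(V)$ and subspaces $(U_v)_{v\in V}$ spanning $\mathbb Q^r$ such that $\dim U_K=p(K)$ for every clique $K$ of $G'$.*

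**Proof.** We choose the spaces along an elimination ordering of $G'$, enlarging the ambient space as we go. Let $c$ be the next vertex. It has at most two earlier neighbours, so $N_c$ is a disjoint union of sets $a$ and $b$, each of size at most one. We write $ac$ for $a\cup\{c\}$, and so on. The new cliques are $c$, $ac$, $bc$ and $abc$.

Add to the ambient space a new direct summand $Z$ of dimension $p(c\mid ab)$. By induction, $R=U_a+U_b+Z$ has dimension $p(abc)$, and
$$
\dim(U_a+Z)=p(a)+p(c\mid ab)\le p(ac)\le\dim R .
$$
The same holds with $a$ and $b$ exchanged. So we can choose subspaces
$$
U_a+Z\subseteq P\subseteq R,\qquad U_b+Z\subseteq Q\subseteq R,
$$
with $\dim P=p(ac)$ and $\dim Q=p(bc)$.

Put $W=P\cap Q$. Intersecting $U_a+Q=R$ with $P$ gives $U_a+W=P$, and likewise $U_b+W=Q$. Thus $W$ maps onto both $P/U_a$ and $Q/U_b$. Since $P+Q=R$, submodularity gives
$$
\dim W=p(ac)+p(bc)-p(abc)\ge p(c),
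$$
$$
\dim(P/U_a)=p(c\mid a)\le p(c),\qquad \dim(Q/U_b)=p(c\mid b)\le p(c).
$$
Hence $p(c)$ generic vectors of $W$ are independent, span $P/U_a$, and span $Q/U_b$. Explicitly, each of these three conditions is guaranteed by the nonvanishing of a minor that is a nonzero polynomial in the coordinates of the vectors. The product of the three minors is nonzero at some rational point.

Let $U_c$ be the span of these vectors. Then
$$
\dim U_c=p(c),\qquad U_{ac}=P,\qquad U_{bc}=Q,\qquad U_{abc}=R,
$$
so all new cliques have the required dimension. Since $Z\subseteq U_{abc}$, the chosen spaces still span the ambient space. Its final dimension is
$$
r=\sum_{c\in V}p(c\mid N_c)\ \ge\ \sum_{c\in V}p(c\mid\text{all vertices before }c)=p(V).\qquad∎
$$

## 4. From subspaces to graphs

**Lemma 2.** *Let $F$ be chordal, and let $G$ be any graph with $\hom(F,G)\ge1$. Let $(U_v)_{v\in V}$ be subspaces spanning $\mathbb Q^r$, where $r\ge1$, and put $\rho(A)=\dim U_A$. Then $\operatorname{HDE}(F,G)\le w(\rho)/r$.*

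**Proof.** Let $n>3r$. There are $n^{nr}$ matrices $L$ of size $n\times r$ with entries in $\{1,\dots,n\}$. Their Gram matrices $L^{\mathsf T}L$ are $r\times r$ with entries in $\{1,\dots,n^3\}$. So some family $\mathcal L$ of at least $n^{nr-3r^2}$ of them has a common Gram matrix $M$.

Regard each $L$ as a linear map $\mathbb Q^r\to\mathbb Q^n$. Define the graph $T_n$ to have

- vertices $(v,L|_{U_v})$, for $v\in V$ and $L\in\mathcal L$;
- edges from $(v,L|_{U_v})$ to $(v',L|_{U_{v'}})$, for $(v,v')\in E_G$ and $L\in\mathcal L$.

Two matrices with the same restriction to $U_v$ give the same vertex.

*Homomorphisms from $G$.* Each $L\in\mathcal L$ gives a homomorphism $v\mapsto(v,L|_{U_v})$. It determines $L$, because the $U_v$ span $\mathbb Q^r$. Therefore
$$
\hom(G,T_n)\ge n^{nr-3r^2}. \tag{2}
$$

*Homomorphisms from $F$.* A homomorphism $F\to T_n$ has the form $x\mapsto(\varphi(x),f_x)$, where $\varphi\in\operatorname{Hom}(F,G)$ and each $f_x:U_{\varphi(x)}\to\mathbb Q^n$ is linear. If $y$ and $z$ are equal or adjacent in $F$, then $f_y$ and $f_z$ are restrictions of a single member of $\mathcal L$. Hence $\langle f_y(u),f_z(u')\rangle=u^{\mathsf T}Mu'$ for all $u\in U_{\varphi(y)}$ and $u'\in U_{\varphi(z)}$.

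For a clique $K$ of $F$ and vectors $u_y\in U_{\varphi(y)}$, expanding the square now gives
$$
\Big\|\sum_{y\in K}f_y(u_y)\Big\|^2=\Big(\sum_{y\in K}u_y\Big)^{\mathsf T}M\Big(\sum_{y\in K}u_y\Big).
$$
In particular,
$$
\sum_{y\in K}u_y=0\quad\Longrightarrow\quad\sum_{y\in K}f_y(u_y)=0. \tag{3}
$$

Fix $\varphi$, and count the choices for the maps $f_x$ in elimination order. Let $D_x=U_{\varphi(x)}\cap U_{\varphi(N_x)}$. Any $u\in D_x$ can be written as $\sum_{y\in N_x}u_y$ with $u_y\in U_{\varphi(y)}$. Applying (3) to the clique $N_x\cup\{x\}$, with $u_x=-u$, gives $f_x(u)=\sum_{y\in N_x}f_y(u_y)$. So the earlier maps determine $f_x$ on $D_x$.

The codimension of $D_x$ in $U_{\varphi(x)}$ is $k_x=\rho(\varphi(x)\mid\varphi(N_x))$. Fix $k_x$ integer vectors spanning a complement, independently of $n$. On each of them, the value of $f_x$ is a vector in $\mathbb Z^n$ with entries of size $O(n)$, because $f_x$ is a restriction of a member of $\mathcal L$. Hence there are at most $(Cn)^{nk_x}$ choices for $f_x$, where $C\ge1$ depends only on $F$, $G$ and the subspaces.

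By (1), $\sum_xk_x=w_\varphi(\rho)$. Multiplying over $x$ and summing over $\varphi$, we obtain
$$
\hom(F,T_n)\le\hom(F,G)\,(Cn)^{n\,w(\rho)}. \tag{4}
$$
By (2) and (4),
$$
\operatorname{HDE}(F,G)\le\frac{\log\hom(F,G)+n\,w(\rho)\log(Cn)}{(nr-3r^2)\log n}.
$$
The right side tends to $w(\rho)/r$ as $n\to\infty$. ∎

## 5. Proof of part (b)

Minimizing $w$ over $\Gamma$ is a linear program with rational coefficients: minimize $t$ subject to $p\in\Gamma$ and $w_\varphi(p)\le t$ for all $\varphi$. Let $p$ be a rational minimizer, and choose an integer $m\ge1$ such that $mp$ is integer-valued.

Let $G'$ be a $K_4$-free chordal graph on $V$ containing $G$. Lemma 1, applied to $mp$, gives subspaces spanning $\mathbb Q^r$, with $r\ge m$, whose dimension function $\rho$ equals $mp$ on all cliques of $G'$. Every homomorphism $F\to G$ sends cliques of $F$ to cliques of $G'$, so $w(\rho)=m\,w(p)$. This number is nonnegative by (1). Lemma 2 and part (a) now give
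$$
\operatorname{HDE}(F,G)\le\frac{m\,w(p)}{r}\le w(p)=\min_{\Gamma}w\le\min_{\mathcal P(G)}w\le\operatorname{HDE}(F,G).
$$
Equality holds throughout. ∎

## 6. Remarks

Neither remark is used in the proof.

**Remark 1 (Ruzsa–Szemerédi graphs as a special case).** Let $G=K_3$, and take the three lines in $\mathbb Q^2$ spanned by $(1,0)$, $(0,1)$ and $(1,1)$. Then $T_n$ has at most $N=3(2n)^n$ vertices and at least $n^{2n-12}=N^{2-o(1)}$ triangles. By (3), any two vertices of a triangle determine the third, so every edge lies in exactly one triangle. The construction thus reproves the result that [KR] imports from [RS].

**Remark 2 (the meaning of "separates").** A parenthesis in the definition of $\mathcal P(G)$ in [KR] glosses separation as the absence of edges between $A\setminus B$ and $B\setminus A$. When $A\cup B=V$, this agrees with the usual notion used above. Imposing the equalities only for such pairs gives a polytope between $\mathcal P(G)$ and $\Gamma$, so (b) covers that reading too.

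The gloss cannot be meant for all pairs $A,B$, because the formula would then be false. Let $G$ be the undirected path $abc$, and let $F$ be the undirected path on five vertices. The target $K_2$ shows that $\operatorname{HDE}(F,G)\le1$. For $p\in\mathcal P(G)$ we have $p(ab)+p(bc)-p(b)=1$. By (1), the walks $abcba$ and $cbabc$ therefore give the values
$$
1+p(b\mid c)+p(a\mid b)\qquad\text{and}\qquad 1+p(b\mid a)+p(c\mid b).
$$
So $w(p)\le1$ forces $p(a)=p(b)=p(c)=1$. The gloss with $A=\{a\}$ and $B=\{c\}$ would then require $p(ac)=2>p(V)$, which is impossible.
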